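\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\operatorname{S}_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{\lVert #1\rVert_{\mathcal S^p}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Schatten classes and the arithmetic of the weight]{Schatten class composition operators on weighted Hardy spaces and the arithmetic of the weight}
\author{Claude}
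\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz-Zamorano, Dellepiane, and Seco \cite{CDS} asked which weighted Hardy spaces $H^2(\beta)$ share their $p$-Schatten class composition operators with $H^2$. For $2\le p<\infty$ and an arbitrary weight, we prove that this happens if and only if $\beta$ is bounded, $\beta^{-p/2}$ has bounded arithmetic means, and some sublevel set of $\beta$ has a thinness property. This property is arithmetic. It holds for $\Lambda(2)$ sets and for sets that are not van der Corput, and it holds for the primes shifted by $h$ exactly when $h\ne\pm1$. Among the spaces on which the shift is bounded, any one Schatten class of composition operators singles out $H^2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{weight} is a sequence $\beta=(\beta_n)_{n\in\N}$ of positive numbers, where $\N=\{0,1,\dots\}$, such that
\begin{equation}\label{eq:D}
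\liminf_{n\to\infty}\beta_n^{1/n}\ge1 .
\end{equation}
It defines the Hilbert space $H^2(\beta)$ of holomorphic functions on the unit disk $\D$ with
\[
\norm f_\beta^2=\sum_{n=0}^\infty\beta_n|\widehat f(n)|^2<\infty .
\]
The constant weight $\one$ gives the Hardy space $H^2$. We write $\beta\simeq\beta'$ when $\beta_n/\beta'_n$ is bounded away from $0$ and $\infty$. A \emph{symbol} is a holomorphic map $\varphi\colon\D\to\D$, and $C_\varphi f=f\circ\varphi$. For $1\le p<\infty$, let $\Sp(\beta)$ be the set of symbols for which $C_\varphi\colon H^2(\beta)\to H^2(\beta)$ belongs to the Schatten class $\cS^p$.

Lef\`evre, Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LLQRP} determined the weights for which, as on $H^2$, every composition operator is bounded. Cruz-Zamorano, Dellepiane, and Seco then raised the corresponding problem for the Schatten classes \cite[(Q2)]{CDS}.

\smallskip
\textbf{Question.} Given $1\le p<\infty$, which weights satisfy $\Sp(\beta)=\Sp(\one)$?
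\smallskip

They settled it for two families of weights.

\begin{thmA}[\cite{CDS}]\label{T:CDS}
Let $1\le p<\infty$. If $\Sp(\beta)=\Sp(\one)$, then $\beta$ is bounded. Moreover:
\begin{enumerate}[\rm(a)]
\item If $\beta\simeq\beta'$ for a convergent weight $\beta'$, then $\Sp(\beta)=\Sp(\one)$ exactly when $\beta\simeq\one$.
\item If $\beta$ is bounded, and is bounded below outside a set $\{N_k\}$ with $\inf_k N_{k+1}/N_k>2$, then $\operatorname{S}_2(\beta)=\operatorname{S}_2(\one)$ exactly when $\inf_kN_k\beta_{N_k}>0$.
\end{enumerate}
\end{thmA}

Here we treat arbitrary weights. The problem splits into two independent parts: how small the weight may be, and where it may be small. To describe the second part, given $\Lambda\subseteq\N$, let
\[
Q_\Lambda f(z)=\sum_{n\notin\Lambda}\widehat f(n)z^n,\qquad f\in H^2 .
\]

\begin{definition}
A set $\Lambda\subseteq\N$ is \emph{$p$-negligible} if, for every symbol $\varphi$, the condition $Q_\Lambda C_\varphi\in\cS^p(H^2)$ implies $C_\varphi\in\cS^p(H^2)$.
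\end{definition}

For $p=2$, this says that omitting the terms with $l\in\Lambda$ never affects the convergence of $\sum_{n,l}|\widehat{\varphi^n}(l)|^2$. Negligibility passes to subsets, and it is not affected by finite changes of $\Lambda$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $2\le p<\infty$ and let $\beta$ be a weight. Then $\Sp(\beta)=\Sp(\one)$ if and only if the following three conditions hold:
\begin{enumerate}[\rm(i)]
\item $\beta$ is bounded;
\item $\displaystyle\sup_{N\ge1}\frac1N\sum_{n<N}\beta_n^{-s}<\infty$, where $s=\max(1,p/2)$;
\item for some $\varepsilon>0$, the set $\{n:\beta_n<\varepsilon\}$ is $p$-negligible.
\end{enumerate}
If $1\le p<2$ and $\beta$ satisfies {\rm(ii)}, then $\Sp(\beta)=\Sp(\one)$ if and only if {\rm(i)} and {\rm(iii)} hold.
\end{theorem}

Conditions (i) and (ii) are explicit, whereas (iii) is a property of a set of integers for which we do not have a complete combinatorial description. Our second theorem decides it for large classes of sets.

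Recall that $\Lambda$ is a \emph{$\Lambda(2)$ set} if $\norm f_2\le K\norm f_1$ for some $K$ and all polynomials $f$ with spectrum in $\Lambda$ \cite{Rudin60}. Finite unions of lacunary sets are examples. A set $\Lambda$ of positive integers is a \emph{van der Corput set} if $\sigma(\{1\})=0$ for every probability measure $\sigma$ on the unit circle $\T$ whose Fourier coefficients vanish on $\Lambda$; see \cite{KMF} and \cite[Chapter 2]{Montgomery}. A set containing no multiple of some integer $q$ is not van der Corput, as the uniform measure on the $q$-th roots of unity shows.

\begin{theorem}\label{T:sets}
Let $1\le p<\infty$.
\begin{enumerate}[\rm(a)]
\item If $\Lambda_1$ is not a van der Corput set and $\Lambda_2$ is a $\Lambda(2)$ set, then $\Lambda_1\cup\Lambda_2$ is $p$-negligible.
\item Suppose that for every $r$ there are positive integers $n_1,\dots,n_r$, with $n_{i+1}\ge3n_i$, such that $\Lambda$ contains every positive sum $\sum_ix_in_i$ with $x_i\in\{-1,0,1\}$. Then $\Lambda$ is not $p$-negligible.
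\end{enumerate}
\end{theorem}

We give three consequences of these theorems and their proofs. The first one contains Theorem~\ref{T:CDS}(b), and it also covers, for instance, all weights that are bounded below on the even integers.

\begin{corollary}\label{C:explicit}
Let $2\le p<\infty$, and let $\beta$ be bounded below outside a set $\Lambda$ as in Theorem~\ref{T:sets}{\rm(a)}. Then $\Sp(\beta)=\Sp(\one)$ if and only if {\rm(i)} and {\rm(ii)} hold. If $\Lambda=\{N_k\}$ with $\inf_kN_{k+1}/N_k>1$, condition {\rm(ii)} reads $\inf_kN_k^{2/p}\beta_{N_k}>0$.
\end{corollary}

The second one answers the question, for all $p$, under the usual standing assumption of the theory of weighted shifts.

\begin{corollary}\label{C:shift}
Let $1\le p<\infty$, and suppose that the shift or the backward shift is bounded on $H^2(\beta)$. Then $\Sp(\beta)=\Sp(\one)$ if and only if $\beta\simeq\one$.
\end{corollary}

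The third one shows that any answer to the general question has to contain an arithmetic condition.

\begin{corollary}\label{C:primes}
Let $h\in\mathbb Z$. Put $\beta_n=1/\log\log(n+16)$ if $n-h$ is a prime, and $\beta_n=1$ otherwise. If $h\ne\pm1$, then $\Sp(\beta)=\Sp(\one)$ for every $p\in[1,\infty)$. If $h=\pm1$, this equality fails for every $p\in[1,\infty)$.
\end{corollary}

Section~\ref{S:prelim} collects notation and known facts. Theorem~\ref{T:main} is proved in Section~\ref{S:main}. The main tools are a way of gluing two symbols so that their composition operators add up modulo a small trace class error, and an average over automorphisms of $\D$ that removes the weight from the domain of $C_\varphi$. In Section~\ref{S:sets} we prove Theorem~\ref{T:sets}. Part (a) develops an idea of \cite{CDS}, where Paley's inequality is used to control $f^2$ by the coefficients of $f$ and $f^2$ outside a lacunary set. Section~\ref{S:further} contains examples that mark the limits of both theorems, and Section~\ref{S:final} lists what remains open.

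\section{Preliminaries}\label{S:prelim}

Throughout, $1\le p<\infty$, $m$ is the normalized Lebesgue measure on $\T$, and $\Pi_N$ is the orthogonal projection of $H^2$ onto $z^NH^2$.

\subsection{Schatten classes}
For a linear map $A$ from the polynomials to a Hilbert space, we put $\sn A=\sup_N\sn{A(I-\Pi_N)}$. This number is finite exactly when $A$ extends to an $\cS^p$ operator on $H^2$. It is lower semicontinuous with respect to convergence on each monomial. A family $(x_i)$ is \emph{Bessel} if $\norm{\sum c_ix_i}^2\lesssim\sum|c_i|^2$. We use the following standard facts; see \cite{GK,Zhu}.

\begin{enumerate}[(S1)]
\item If $p\le2$, then $\sn A^p\le\sum_i\norm{Ax_i}^p$ for every orthonormal basis $(x_i)$. Also, $\sn A^p\le\sum_i\sn{P_iA}^p$ whenever the $P_i$ are orthogonal projections with sum $I$.
\item If $(x_i)$ and $(y_i)$ are Bessel, then $\sum_i|\langle Ax_i,y_i\rangle|^p\lesssim\sn A^p$. If $p\ge2$, also $\sum_i\norm{Ax_i}^p\lesssim\sn A^p$.
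\item If $p\ge2$, and $A,X,B$ are bounded with $A,B\ge0$, then
\[
\sn{AXB}^p\le\norm X^{p-2}\norm{A^{p/2}XB^{p/2}}_{\cS^2}^2 .
\]
This is the three lines theorem for $w\mapsto A^{pw/2}XB^{pw/2}$, $0\le\Re w\le1$.
\item If $A\in\cS^p$, then $\sn{A\Pi_N}\to0$, and $\sn{X_kA}\to0$ whenever $X_k\to0$ strongly.
\end{enumerate}

\subsection{Symbols}\label{S:symbols}
From now on, $C_\varphi$ acts on $H^2$. It is a contraction if $\varphi(0)=0$, by Littlewood's subordination principle, and it is of trace class if $\norm\varphi_\infty<1$. It is not compact if $|\varphi|=1$ on a subset of $\T$ of positive measure. We put
\[
C^0_\varphi f=f\circ\varphi-f(0).
\]
For $0\le r<1$ we have $C^0_{r\varphi}=C^0_\varphi C_{rz}$. Hence $\sn{AC^0_{r\varphi}}\le\sn{AC^0_\varphi}$ for every bounded $A$, and likewise for $C_\varphi$. The function $r\mapsto\sn{C^0_{r\varphi}}$ is continuous, vanishes at $0$, and tends to $\sn{C^0_\varphi}\in[0,\infty]$ as $r\to1$.

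A bounded weight will always be normalized so that $\beta\le1$. Then $Dz^n=\sqrt{\beta_n}\,z^n$ defines a contraction on $H^2$ and a unitary map from $H^2(\beta)$ onto $H^2$. Therefore
\begin{equation}\label{eq:conj}
\varphi\in\Sp(\beta)\iff\sn{DC_\varphi D^{-1}}<\infty\implies DC_\varphi\in\cS^p .
\end{equation}

We will twice use the following \emph{nested balls argument}. Let $\Phi_j$, $j\ge1$, be functionals on the set of symbols that are lower semicontinuous for the $H^2$ norm. Suppose that, starting from $\varphi_0=0$, we can choose symbols $\varphi_j$ with $\Phi_j(\varphi_j)>c_j$ and with $\norm{\varphi_j-\varphi_{j-1}}_2$ as small as we please. Taking nested closed balls around them, we can arrange that $\varphi_j\to\varphi$ in $H^2$ with $\norm\varphi_2\le1/2$, so that $\varphi$ is a symbol, and that $\Phi_j(\varphi)>c_j$ for all $j$.

\subsection{Luecking's theorem}
The \emph{boxes} of generation $k\ge0$ are the sets
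\[
R=\{re^{2\pi it}:1-2^{-k}\le r<1-2^{-k-1},\ j2^{-k}\le t<(j+1)2^{-k}\},\qquad0\le j<2^k .
\]
We write $N_R=2^k$. For a finite positive measure $\mu$ on $\D$, put
\[
L_p(\mu)=\sum_R\big(N_R\,\mu(R)\big)^{p/2}.
\]

\begin{thmA}[Luecking \cite{Luecking}]\label{T:Luecking}
The inclusion $J_\mu\colon H^2\to L^2(\mu)$ satisfies $\sn{J_\mu}^p\asymp L_p(\mu)$, with constants depending only on $p$.
\end{thmA}

Let $\mu_\varphi$ be the image of $m$ under the boundary function of $\varphi$. If $|\varphi|<1$ almost everywhere, then $\sn{C_\varphi}^p\asymp L_p(\mu_\varphi)$.

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{Gluing symbols}
The sets $\Sp(\beta)$ are not linear spaces, so the closed graph theorem does not apply to them. The next two lemmas take its place.

\begin{lemma}\label{L:glue}
Let $\varphi$ and $g_k$ be symbols with $\norm\varphi_\infty<1$, $\norm{g_k}_\infty<1$, $\norm{g_k}_2\to0$ and $\sup_k\sn{C^0_{g_k}}<\infty$. Then there are symbols $\psi_k$ such that $\norm{\psi_k}_\infty<1$, $\psi_k\to\varphi$ in $H^2$,
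\begin{equation}\label{eq:glue}
|\psi_k-g_k|\le(1-|g_k|)^3|\varphi|\quad\text{a.e. on }\T,
\end{equation}
and $\norm{C_{\psi_k}-C_\varphi-C^0_{g_k}}_{\cS^1}\to0$.
\end{lemma}

\begin{proof}
Let $O_k$ be the outer function with $|O_k|=(1-|g_k|)^3$ on $\T$ and $O_k(0)>0$. Put $\psi_k=g_k+O_k\varphi$, so that \eqref{eq:glue} holds. With $r=\norm\varphi_\infty$ and $t=1-|g_k|$, we have $|\psi_k|\le1-(1-r)t$ on $\T$. Thus $\norm{\psi_k}_\infty<1$.

Since $\norm{g_k^n}_2$ decreases with $n$, (S2) gives $\norm{g_k^n}_2\lesssim n^{-1/\max(p,2)}$, uniformly in $k$. By dominated convergence,
\[
-\log O_k(0)=3\sum_{n\ge1}\frac{\norm{g_k^n}_1}n\longrightarrow0 .
\]
Hence $\norm{1-O_k}_2^2\le2-2O_k(0)\to0$, and $\psi_k\to\varphi$ in $H^2$. It follows that $\norm{\psi_k^n-\varphi^n-g_k^n}_2\to0$ for each $n\ge1$. Moreover,
\[
|\psi_k^n-\varphi^n-g_k^n|\le r^n+nt^3\big(1-(1-r)t\big)^{n-1}\le C(r)\,n^{-2}.
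\]
So $\sum_{n\ge1}\norm{\psi_k^n-\varphi^n-g_k^n}_2\to0$, and (S1) completes the proof.
\end{proof}

\begin{lemma}\label{L:local}
Let $A$ be a bounded operator on $H^2$.
\begin{enumerate}[\rm(a)]
\item Suppose that $AC_\varphi\in\cS^p$ and $C_\varphi\notin\cS^p$ for some symbol $\varphi$. Then for every $\delta>0$ there is a symbol $g$ with
\[
\norm g_\infty<1,\qquad\norm g_2<\delta,\qquad\sn{AC_g^0}<\delta,\qquad\sn{C^0_g}=1 .
\]
\item Suppose that there are symbols $g_k$ with
\[
\norm{g_k}_\infty<1,\qquad\norm{g_k}_2\to0,\qquad\sn{AC^0_{g_k}}\to0,\qquad\tfrac12\le\sn{C^0_{g_k}}\le1 .
\]
Then $AC_\varphi\in\cS^p$ and $C_\varphi\notin\cS^p$ for some symbol $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\mu_\varphi(\T)=0$, let $\theta=1$. Otherwise, fix a point $\xi$ in the support of $\mu_\varphi|_\T$. It is not an atom, because $\varphi-\xi$ does not vanish identically. So there is an outer function $\theta$ with smooth positive modulus, hence continuous on $\overline\D$, such that $\norm\theta_\infty\le1$, $|\theta|=1$ on an arc around $\xi$, and $\int_\T|\theta|^2\,d\mu_\varphi<\delta^2$.

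In both cases put $\theta_M=z^M\theta$ and $G_M=\theta_M\circ\varphi$. Then $\lim_M\norm{G_M}_2^2=\int_\T|\theta|^2\,d\mu_\varphi<\delta^2$. The operator $C^0_{\theta_M}$ is a contraction with range in $z^MH^2$, so
\[
\sn{AC^0_{G_M}}=\sn{AC_\varphi C^0_{\theta_M}}\le\sn{AC_\varphi\Pi_M}\longrightarrow0 .
\]
Furthermore, $C_{G_M}\notin\cS^p$. In the second case, $|G_M|=1$ on a set of positive measure. In the first case, we have $C_\varphi=\sum_{i<M}\varphi^iC_{\varphi^M}V_i$, where $V_if=\sum_n\widehat f(Mn+i)z^n$. Now take $M$ large and $g=rG_M$ with a suitable $r<1$.

(b) We construct symbols $\varphi_0=0,\varphi_1,\dots$ with
\[
\norm{\varphi_j}_\infty<1,\qquad\sn{A(C_{\varphi_j}-C_{\varphi_{j-1}})}\le2^{-j},\qquad\sn{C_{\varphi_j}\Pi_j}>\tfrac14 .
\]
Given $\varphi_{j-1}$, choose $n\ge j$ with $\sn{C_{\varphi_{j-1}}\Pi_n}<1/8$, and apply Lemma~\ref{L:glue} to $\varphi_{j-1}$ and $(g_k)$. Since $\sn{C^0_{g_k}(I-\Pi_n)}\le n\norm{g_k}_2\to0$, we get
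\[
\liminf_k\sn{C_{\psi_k}\Pi_j}\ge\liminf_k\sn{C_{\psi_k}\Pi_n}\ge\tfrac12-\tfrac18 .
\]
Also $\sn{A(C_{\psi_k}-C_{\varphi_{j-1}})}\to0$. So we may take $\varphi_j=\psi_k$ for any large $k$. The nested balls argument gives a limit $\varphi$ with $\sn{C_\varphi\Pi_j}>1/4$ for all $j$. Then $C_\varphi\notin\cS^p$ by (S4), while $AC_\varphi\in\cS^p$ by lower semicontinuity.
\end{proof}

\subsection{Weights that are small on long intervals}
When $\beta_n\to0$, the following result was proved in \cite{CDS} by means of a Blaschke product. Our construction is closer to Aleksandrov's method for producing inner functions, as presented in \cite{Rudin86}. We will use the elementary fact that
\begin{equation}\label{eq:step}
|w|+\varepsilon(r^2-|w|^2)\le r\qquad\text{if }|w|\le r\le1\text{ and }0\le\varepsilon\le\tfrac12 .
\end{equation}

\begin{proposition}\label{P:thick}
Let $\beta$ be a bounded weight such that, for every $\varepsilon>0$, the set $\{n:\beta_n<\varepsilon\}$ contains arbitrarily long intervals. Then $\operatorname{S}_1(\beta)$ contains an inner function. In particular, $\Sp(\beta)\ne\Sp(\one)$ for every $p$.
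\end{proposition}

\begin{proof}
For a polynomial $f$ with $\norm f_\infty<1$, put $V(f)=(n\beta_n^{-1/2}f^n)_{n\ge1}$. By \eqref{eq:D}, this is an element of the Hilbert space $\ell^2(H^2(\beta))$, and
\[
K(r)^2:=\sum_{n\ge2}n^6\beta_n^{-1}r^{2n-4}<\infty,\qquad0<r<1 .
\]
Choose a non-decreasing sequence $r_k\to1$ in $(0,1)$ and numbers $\varepsilon_k\in(0,1/2]$ with
\[
\sum_k\varepsilon_k^2=\infty,\qquad\sum_kK(r_k)^2\varepsilon_k^4<\infty .
\]
For instance, let $r_k=1-2^{-i}$ and $\varepsilon_k=M_i^{-1/2}$ on the $i$-th block of $M_i$ consecutive indices, with $M_i$ large enough.

Put $f_0=0$. Given a polynomial $f_k$ of degree at most $d$ with $\norm{f_k}_\infty\le r_k$, and given $N>2d$, define on $\T$
\[
h_k=\varepsilon_kz^N(r_k^2-|f_k|^2),\qquad f_{k+1}=f_k+h_k .
\]
Then $h_k$ is an analytic polynomial orthogonal to $f_k$, and $\norm{f_{k+1}}_\infty\le r_k$ by \eqref{eq:step}. By Taylor's formula,
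\[
V(f_{k+1})-V(f_k)=\big(n^2\beta_n^{-1/2}f_k^{n-1}h_k\big)_{n\ge1}+E_k,\qquad\norm{E_k}\le K(r_k)\varepsilon_k^2 .
\]
The spectrum of $f_k^{n-1}h_k$ lies in $[N-d,N+nd]$. Let $N$ run through a sequence $N_i\to\infty$ such that $\beta<1/i$ on $[N_i-i,N_i+i]$. Then the first term on the right tends to $0$ in norm, by dominated convergence. The left side tends to $0$ weakly, since it is bounded and its coordinates are divisible by $z^{N-d}$. So we can fix $N$ with
\[
\norm{V(f_{k+1})}^2\le\norm{V(f_k)}^2+K(r_k)^2\varepsilon_k^4+2^{-k}.
\]

The $h_k$ have disjoint spectra, so $f_k$ converges in $H^2$ to a symbol $u$ with $u(0)=0$, and $\sum_k\varepsilon_k^2\norm{r_k^2-|f_k|^2}_2^2\le1$. As $\sum_k\varepsilon_k^2=\infty$, a subsequence of $r_k^2-|f_k|^2$ tends to $0$ in $L^2$. Hence $u$ is inner. The norms $\norm{V(f_k)}$ are bounded, so Fatou's lemma gives $\sum_nn^2\norm{u^n}_\beta^2/\beta_n<\infty$. Thus $\sum_n\norm{u^n}_\beta/\sqrt{\beta_n}<\infty$, and $u\in\operatorname{S}_1(\beta)$ by (S1).
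\end{proof}

\begin{proof}[Proof of Corollary \ref{C:shift}]
If $\beta\simeq\one$, the equality is clear. Conversely, the equality forces $\beta$ to be bounded, by Theorem~\ref{T:CDS}. By hypothesis, one of the sequences $\beta_{n+1}/\beta_n$ and $\beta_n/\beta_{n+1}$ is bounded. If $\inf_n\beta_n=0$, every set $\{\beta<\varepsilon\}$ would then contain arbitrarily long intervals, which Proposition~\ref{P:thick} excludes.
\end{proof}

\subsection{The size condition}

\begin{proposition}\label{P:necessary}
If $p\ge2$ and $\Sp(\beta)=\Sp(\one)$, then {\rm(ii)} holds.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:CDS} and Proposition~\ref{P:thick}, there are $\varepsilon>0$ and $L\ge1$ such that every interval $[n,n+L)$ contains some $n'$ with $\beta_{n'}\ge\varepsilon$. For $f\in H^2$,
\[
|\widehat f(n)|\le|\widehat f(n')|+\sum_{i=1}^L|\widehat f(n+i)-\widehat f(n+i-1)| ,
\]
and so $\norm f_2\le\sqrt{L/\varepsilon}\,\norm f_\beta+L\norm{(1-z)f}_2$. With $\Gamma=\{z\in\T:|1-z|\le1/(2L)\}$, this gives
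\[
\norm f_2\le2\sqrt{L/\varepsilon}\,\norm f_\beta+4L\norm f_{L^2(\T\setminus\Gamma)} .
\]
Together with (S2) and \eqref{eq:D}, it shows that every $\varphi\in\Sp(\beta)$ with $|\varphi|\le1/2$ on $\T\setminus\Gamma$ satisfies
\[
\Phi(\varphi):=\sum_{n\ge1}\beta_n^{-p/2}\norm{\varphi^n}_2^p<\infty .
\]

Suppose that (ii) fails, so that $B_k:=N_k^{-1}\sum_{n=1}^{N_k}\beta_n^{-p/2}\to\infty$ for some $N_k\to\infty$. We construct symbols $\varphi_0=0,\varphi_1,\dots$ with
\[
\norm{\varphi_j}_\infty<1,\quad\norm{\varphi_j}_{L^\infty(\T\setminus\Gamma)}<\tfrac12,\quad\sn{C_{\varphi_j}-C_{\varphi_{j-1}}}\le3\cdot2^{-j},\quad\Phi(\varphi_j)>j .
\]
The nested balls argument then produces $\varphi\in\Sp(\one)$ with $|\varphi|\le1/2$ on $\T\setminus\Gamma$ and $\Phi(\varphi)=\infty$, a contradiction.

Given $\varphi_{j-1}$, put $\delta=2^{-j}$ and $c_k=\delta^2N_k^{-2/p}$. We only consider large $k$. Take an arc $E_k\subseteq\Gamma$ with $m(E_k)=c_k$, and an outer function $\chi_k$ of modulus $1-1/N_k$ on $E_k$ and $c_k$ elsewhere. Then
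\[
\Big(\sum_{n\ge1}\norm{\chi_k^n}_2^p\Big)^{1/p}\le\sqrt{c_k}\,N_k^{1/p}+2c_k<2\delta .
\]
As $M\to\infty$, the inner products of distinct powers of $z^M\chi_k$ tend to $0$, by the Riemann--Lebesgue lemma. The norms of these powers are summable and do not depend on $M$. Hence $\sn{C^0_{z^M\chi_k}}$ tends to the left side above, and we can choose $g_k=z^M\chi_k$ with $\sn{C^0_{g_k}}\le2\delta$.

Apply Lemma~\ref{L:glue} to $\varphi_{j-1}$ and $(g_k)$. By \eqref{eq:glue}, we have $|\psi_k|\le c_k+|\varphi_{j-1}|$ outside $\Gamma$, and $|\psi_k|\ge1-2/N_k$ on $E_k$. Thus $\norm{\psi_k^n}_2\ge\sqrt{c_k}/16$ for $n\le N_k$, and
\[
\Phi(\psi_k)\ge(\delta/16)^pB_k\longrightarrow\infty .
\]
So we may take $\varphi_j=\psi_k$ for any large $k$.
\end{proof}

\begin{proposition}\label{P:sufficient}
If {\rm(i)} and {\rm(ii)} hold, then $\sn{C_\varphi D^{-1}}\lesssim\sn{C_\varphi}$ for all symbols $\varphi$. In particular, $\Sp(\one)\subseteq\Sp(\beta)$.
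\end{proposition}

\begin{proof}
Replacing $\varphi$ by $r\varphi$, we may assume that $\mu=\mu_\varphi$ has compact support in $\D$. By Theorem~\ref{T:Luecking}, we have to show that the inclusion $J\colon H^2(\beta)\to L^2(\mu)$ satisfies $\sn J^p\lesssim L_p(\mu)$. Summing over dyadic blocks of indices, we see from (ii) that for each $\alpha>0$
\begin{equation}\label{eq:kernel}
\sum_n(n+1)^{\alpha-1}\beta_n^{-s}|z|^{2n}\lesssim(1-|z|)^{-\alpha},\qquad z\in\D .
\end{equation}

Let $p\le2$. Then \eqref{eq:kernel} with $\alpha=1$ gives $|f(z)|\lesssim(1-|z|)^{-1/2}\norm f_\beta$. Split each box $R$ into a bounded number of Borel sets $E$, each contained in a disk of center $a\in R$ and radius $(1-|a|)/4$. Expand $f$ in its Taylor series at $a$, and use Cauchy's estimates on the disk of twice that radius. This writes $1_EJ$ as a sum over $j\ge0$ of rank-one operators with norms $\lesssim2^{-j}(N_R\,\mu(R))^{1/2}$. The second part of (S1) now gives the claim.

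Let $p\ge2$. Define
\[
\nu=\sum_{\mu(R)>0}N_R^{-1-2/p}\,\frac{\mu|_R}{\mu(R)} .
\]
By the submean value inequality,
\[
\int|f|^2\,d\nu\lesssim\int_\D|f|^2(1-|z|)^{2/p-1}\,dx\,dy\asymp\sum_n(n+1)^{-2/p}|\widehat f(n)|^2 .
\]
Hence $Xz^n=(n+1)^{1/p}z^n$ defines an operator $X\colon H^2\to L^2(\nu)$ with $\norm X\lesssim1$. Let $A$ be the multiplication on $L^2(\nu)$ by the function equal to $(N_R\,\mu(R))^{1/2}N_R^{1/p}$ on $R$. Let $Bz^n=(n+1)^{-1/p}\beta_n^{-1/2}z^n$, which is bounded on $H^2$ by (ii). Then $J$ and $AXB$ have the same singular values. By (S3), and \eqref{eq:kernel} with $\alpha=2/p$,
\[
\sn J^p\lesssim\sum_R\big(N_R\,\mu(R)\big)^{p/2}N_R^{-2/p}\,\sup_{z\in R}\sum_n(n+1)^{2/p-1}\beta_n^{-p/2}|z|^{2n}\lesssim L_p(\mu).\qedhere
\]
\end{proof}

\subsection{Averaging over automorphisms}
We now show that, under (ii), the last implication in \eqref{eq:conj} can be reversed after composing with an automorphism. Averages of the Taylor coefficients of powers of automorphisms also appear, for another purpose, in \cite{LLQRP}.

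\begin{lemma}\label{L:average}
Assume {\rm(i)} and {\rm(ii)}. If $DC_\varphi\in\cS^p$, then $\tau\circ\varphi\in\Sp(\beta)$ for some automorphism $\tau$ of $\D$.
\end{lemma}

\begin{proof}
Choose $a$ in $\{|a|<1/2\}$ and $\zeta$ in $\T$, uniformly and independently. Put
\[
\tau(z)=\frac{a+\zeta z}{1+\bar a\zeta z},\qquad Uf(z)=\frac{\sqrt{1-|a|^2}}{1+\bar a\zeta z}\,f(\tau(z)).
\]
The operator $U$ is unitary on $H^2$. The binomial theorem gives $\langle Uz^n,z^l\rangle=\zeta^l\sqrt{1-|a|^2}\,Z_{l,n}(a)$, where
\[
Z_{l,n}(a)=\sum_{k\le\min(l,n)}\frac{(l+n-k)!}{k!\,(l-k)!\,(n-k)!}\,a^{n-k}(-\bar a)^{l-k}.
\]
Up to sign, these are the Zernike polynomials, whose square integrals over $\D$ equal $\pi/(l+n+1)$ \cite[Section 9.2]{BW}. Hence $\E|\langle Uz^n,z^l\rangle|^2\le4/(l+1)$. On the other hand, Cauchy's estimate on $|z|=1/2$ gives
\[
|\langle Uz^n,z^l\rangle|\le\tfrac43\,2^l\big(\tfrac45\big)^n\le\tfrac43\big(\tfrac9{10}\big)^n,\qquad n\ge7l .
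\]
By (ii), the sums $\sum_n\beta_n^{-s}\,\E|\langle Uz^n,z^l\rangle|^2$ are therefore bounded by a constant $C$ independent of $l$.

Let $B=D^{-1}(I-\Pi_N)$ and $W=UB^{2s}U^*$. The average over $\zeta$ makes $\E W$ diagonal, so $\E W\le CI$. Let $T\in\cS^p(H^2)$. If $p\ge2$, then (S3) gives
\[
\sn{TUB}^p\le\operatorname{tr}(|T|^pW).
\]
If $p\le2$, then (S1), applied to the adjoint and to an orthonormal eigenbasis $(x_i)$ of $TT^*$, gives
\[
\sn{TUB}^p\le\sum_i\langle WT^*x_i,T^*x_i\rangle^{p/2}.
\]
In both cases $\E\sn{TUB}^p\lesssim\sn T^p$, using Jensen's inequality in the second one. Letting $N\to\infty$, we find that $\sn{TUD^{-1}}<\infty$ almost surely.

Apply this to $T=DC_\varphi$ and to $TM_z$, where $M_z$ is the shift. Since
\[
DC_{\tau\circ\varphi}D^{-1}=TC_\tau D^{-1}=(1-|a|^2)^{-1/2}\,(T+\bar a\zeta\,TM_z)\,UD^{-1},
\]
almost every $\tau$ has the required property.
\end{proof}

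\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (i), (ii) and (iii). Then $\Sp(\one)\subseteq\Sp(\beta)$ by Proposition~\ref{P:sufficient}. Let $\Lambda=\{\beta<\varepsilon\}$ be $p$-negligible. Then $Q_\Lambda=D'D$ for a bounded diagonal operator $D'$. If $\varphi\in\Sp(\beta)$, then $Q_\Lambda C_\varphi\in\cS^p$ by \eqref{eq:conj}, and so $\varphi\in\Sp(\one)$.

Conversely, assume that $\Sp(\beta)=\Sp(\one)$. Condition (i) holds by Theorem~\ref{T:CDS}. Condition (ii) holds by Proposition~\ref{P:necessary} if $p\ge2$, and by hypothesis if $p<2$. Suppose that none of the sets $\Lambda_k=\{\beta<k^{-2}\}$ is $p$-negligible. Lemma~\ref{L:local}(a), with $A=Q_{\Lambda_k}$ and $\delta=1/k$, provides symbols $g_k$, and they satisfy
\[
\sn{DC^0_{g_k}}\le\sn{DQ_{\Lambda_k}C^0_{g_k}}+\sn{D(I-Q_{\Lambda_k})C^0_{g_k}}\le\frac2k .
\]
By Lemma~\ref{L:local}(b), there is a symbol $\varphi$ with $DC_\varphi\in\cS^p$ and $C_\varphi\notin\cS^p$. By Lemma~\ref{L:average}, $\tau\circ\varphi\in\Sp(\beta)$ for some automorphism $\tau$. But $\tau\circ\varphi\notin\Sp(\one)$, because $C_\tau$ is invertible on $H^2$. This contradiction proves (iii).
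\end{proof}

\section{Negligible sets}\label{S:sets}

In this section we write $Q=Q_\Lambda$.

\subsection{Sets that are negligible}
Theorem~\ref{T:sets}(a) is the combination of the next two results. The first is an inequality involving finitely many powers of a single function.

\begin{lemma}\label{L:powers}
Let $\Lambda=\Lambda_1\cup\Lambda_2$ be as in Theorem~\ref{T:sets}{\rm(a)}. For every $\eta>0$ there is an integer $J$ such that
\begin{equation}\label{eq:T}
\norm{f^2}_2\le\eta\norm f_2+J\norm f_2^2+J\sum_{j=1}^J\norm{Q(f^j)}_2\qquad\text{for all }f\in H^\infty,\ \norm f_\infty\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a probability measure on $\T$ with $\widehat\sigma=0$ on $\Lambda_1$ and $\sigma(\{1\})\ge a$, where $0<a<1$. If $K$ is the $\Lambda(2)$ constant of $\Lambda_2$, the triangle inequality gives $\norm g_2\le(K+1)\norm{Q_{\Lambda_2}g}_2+K\norm g_1$ for $g\in H^2$. Applying this to $\sigma*g$, we obtain
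\begin{equation}\label{eq:sigma}
\norm{\sigma*g}_2\le(K+1)\norm{Qg}_2+K\norm g_1,\qquad g\in H^2 .
\end{equation}

Suppose that, for some $\eta$ and every $k$, a function $f_k$ violates \eqref{eq:T} with $J=k$. Put $t_k=\norm{f_k}_2$. Since $\norm{f_k^2}_2\le t_k$, we have
\[
0<t_k\le1/k,\qquad\norm{f_k^2}_2>\eta t_k,\qquad\norm{Q(f_k^j)}_2=o(t_k)\quad\text{for each }j\ge1 .
\]
After passing to a subsequence, the probability measures $t_k^{-2}|z|^2\,d\mu_{f_k}(z)$ converge weakly to a measure $\nu$ on $\overline\D$, and $\int|z|^2\,d\nu\ge\eta^2$. Let $z_0\ne0$ be a point of largest modulus in the support of $\nu$. Fix an integer $L>2/a$ and put
\[
\theta(z)=\sum_{j=1}^L\Big(1-\frac j{L+1}\Big)\Big(\frac z{z_0}\Big)^{2j}.
\]
Then $\theta(z_0)=L/2$. The positivity of the Fej\'er kernel gives $\Re\theta\ge-1/2$ on $\{|z|\le|z_0|\}$. Since $z^2$ divides $\theta$, we have $\norm{\theta\circ f_k}_1=O(t_k^2)$. So \eqref{eq:sigma} yields $\norm{\sigma*(\theta\circ f_k)}_2=o(t_k)$.

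Put $u=1+\Re\theta$, $v=\max(-u,0)$ and $w=\max(au-1,0)$. As $u+v\ge0$, almost everywhere on $\T$ we have
\[
a\,(u\circ f_k)\le\sigma*\big((u+v)\circ f_k\big)=1+\Re\big(\sigma*(\theta\circ f_k)\big)+\sigma*(v\circ f_k).
\]
Hence $\norm{w\circ f_k}_2\le o(t_k)+\norm{v\circ f_k}_2$. The functions $v$ and $w$ are continuous and vanish near $0$. Dividing by $t_k$ and passing to the limit, we get
\[
\int\frac{w^2}{|z|^2}\,d\nu\le\int\frac{v^2}{|z|^2}\,d\nu .
\]
The right side is $0$, since $v$ vanishes on the support of $\nu$. The left side is positive, since $w(z_0)>0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{P:T}
Let $\Lambda\subseteq\N$. If for every $\eta>0$ there is $J$ such that \eqref{eq:T} holds, then $\Lambda$ is $p$-negligible for every $p\in[1,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $QC_\varphi\in\cS^p$. For $0<r<1$, let $\psi=r\varphi$, $\mu=\mu_\psi$ and $L=L_p(\mu)<\infty$. By Theorem~\ref{T:Luecking}, it suffices to bound $L$ independently of $r$. The constants below may depend on $\varphi$ and $p$, but not on $r$.

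Let $R$ be a box of generation $k\ge1$, let $N=N_R$, and let $\omega\in\T$ be the midpoint of its arc. Define
\[
\theta_R(z)=z^N\Big(\frac{1-(\bar\omega z)^N}{N(1-\bar\omega z)}\Big)^3,\qquad f_R=\theta_R\circ\psi .
\]
Then $|\theta_R|\gtrsim1$ on $R$, $\norm{\theta_R}_2\le N^{-1/2}$, and
\begin{equation}\label{eq:decay}
|\theta_R(z)|\le|z|^N\min\Big(1,\frac2{N|\omega-z|}\Big)^3,\qquad z\in\overline\D .
\end{equation}
For fixed $j\ge1$, the functions $e_R=\sqrt{N_R}\,\theta_R^j$ form a Bessel family in $H^2$. Indeed, within one generation their Gram matrix has bounded absolute row sums, by \eqref{eq:decay}. Generations differing by at least $2$ are orthogonal, because the spectrum of $e_R$ lies in $[jN,4jN)$.

We claim that
\begin{equation}\label{eq:claims}
\sum_RN_R^{p/2}\norm{f_R}_2^p\lesssim L,\qquad\sum_RN_R^{p/2}\norm{Q(f_R^j)}_2^p\lesssim1+L^{1/2}.
\end{equation}
If $p\ge2$, this follows from (S2), Theorem~\ref{T:Luecking} and $\sn{QC_\psi}\le\sn{QC_\varphi}$.

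Let $1\le p<2$ and $q=p/2$. Put
\[
G_{R,R'}=\sqrt{N_RN_{R'}}\int|\theta_R\theta_{R'}|\,d\mu,\qquad\lambda_R=\sum_{R'}G_{R,R'} .
\]
Let $S$ be a box of generation $l\ge0$. Since $3q>1$, \eqref{eq:decay} gives
\[
\sum_RN_R^{q/2}\sup_S|\theta_R|^q\lesssim\sum_{k\ge1}2^{kq/2}(1+2^{k-l})\exp(-q2^{k-l-1})\lesssim N_S^{q/2}.
\]
As $q\le1$, we deduce that
\[
\sum_R\lambda_R^q\le\sum_S\mu(S)^q\Big(\sum_RN_R^{q/2}\sup_S|\theta_R|^q\Big)^2\lesssim L .
\]
Since $N_R\norm{f_R}_2^2=G_{R,R}\le\lambda_R$, the first estimate in \eqref{eq:claims} follows. For the second one, discard the boxes with $\lambda_R=0$, and put $y_R=\lambda_R^{-1/2}QC_\psi e_R$. This family is Bessel, because
\[
\Big\|\sum_Rc_Ry_R\Big\|_2^2\le\sum_{R,R'}\frac{|c_R|\,|c_{R'}|}{\sqrt{\lambda_R\lambda_{R'}}}\,G_{R,R'}\le\sum_R|c_R|^2 .
\]
By the Cauchy--Schwarz inequality and (S2),
\[
\sum_R\norm{QC_\psi e_R}_2^p=\sum_R|\langle QC_\psi e_R,y_R\rangle|^{p/2}\lambda_R^{p/4}\lesssim\sn{QC_\varphi}^{p/2}L^{1/2}.
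\]
This proves \eqref{eq:claims}.

Now let $\eta>0$, and take $J$ as in \eqref{eq:T}. Since $\norm{f_R}_2\le\norm{C_\varphi}N_R^{-1/2}$, we have $J\norm{f_R}_2\le\eta$ outside a finite set of boxes that does not depend on $r$. For all other boxes,
\[
\mu(R)^{1/2}\lesssim\norm{f_R^2}_2\le2\eta\norm{f_R}_2+J\sum_{j=1}^J\norm{Q(f_R^j)}_2 .
\]
By \eqref{eq:claims}, $L\le C\eta^pL+C(\eta)(1+L^{1/2})$, where $C$ does not depend on $\eta$. Choosing $\eta$ with $C\eta^p\le1/2$ gives the required bound.
\end{proof}

\subsection{Sets that are not negligible}
We start with a general obstruction.

\begin{lemma}\label{L:inner}
Suppose that there are symbols $f_k$ with $f_k(0)=0$, $\norm{f_k}_2\to1$, and $\norm{Q(f_k^j)}_2\to0$ for each $j\ge1$. Then $\Lambda$ is not $p$-negligible for any $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $0\in\Lambda$. The operators $C_{f_k}$ are contractions, and $\norm{C_{f_k}z^j}_2\to1$ for each $j$. Hence $C_{f_k}^*C_{f_k}\to I$ and $QC_{f_k}\to0$ strongly.

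Let $\delta>0$. Lemma~\ref{L:local}(a), with $A=0$ and $\varphi(z)=z$, gives a symbol $\theta$ with $\norm\theta_\infty<1$, $\norm\theta_2<\delta$ and $\sn{C^0_\theta}=1$. The symbols $g_k=\theta\circ f_k$ satisfy $\norm{g_k}_\infty<1$, $\norm{g_k}_2<\delta$ and $C^0_{g_k}=C_{f_k}C^0_\theta$. By (S4), $\sn{QC^0_{g_k}}\to0$. The singular values of $C^0_{g_k}$ are dominated by those of $C^0_\theta$ and converge to them, so $\sn{C^0_{g_k}}$ tends to $1$ from below. Since $\delta$ is arbitrary, Lemma~\ref{L:local}(b) applies with $A=Q$.
\end{proof}

To produce such symbols we use an analytic martingale (see \cite{Garling}) with small steps. The point is that all its powers are almost affine in each variable.

\begin{proof}[Proof of Theorem \ref{T:sets}{\rm(b)}]
Fix an integer $T\ge1$. For $r\ge4T$ put $\varepsilon=\sqrt{T/r}$, and define trigonometric polynomials on $\T^r$ by
\[
F_0=0,\qquad F_k=F_{k-1}+\varepsilon z_k(1-|F_{k-1}|^2),\quad1\le k\le r .
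\]
We write $\E$ for the integral over $\T^r$. By \eqref{eq:step}, $|F_k|\le1$. The increments are orthogonal, so
\[
1\ge\E|F_r|^2=\varepsilon^2\sum_{k=1}^r\E(1-|F_{k-1}|^2)^2\ge T\,(1-\E|F_r|^2)^2 .
\]
Thus $\E|F_r|^2\ge1-T^{-1/2}$. We claim that
\begin{equation}\label{eq:affine}
\sum_{x\notin\{-1,0,1\}^r}|\widehat{F_r^j}(x)|^2\le\frac{C(T)}r,\qquad1\le j\le T .
\end{equation}

Fix $i$. Multiply the $i$-th increment by a parameter $t\in[0,1]$, and keep the recursion unchanged at the other steps. We still have $|F_k|\le1$. Let $X_k$ and $Y_k$ be the first and second derivatives of $F_k$ with respect to $t$. Then $|X_i|\le\varepsilon$, $Y_i=0$, and for $k\ge i$,
\begin{align*}
X_{k+1}&=X_k-2\varepsilon z_{k+1}\Re(\overline{F_k}X_k),\\
Y_{k+1}&=Y_k-2\varepsilon z_{k+1}\big(\Re(\overline{F_k}Y_k)+|X_k|^2\big).
\end{align*}
Integrating first in $z_{k+1}$, we get
\begin{align*}
\E|X_{k+1}|^4&\le(1+20\varepsilon^2)\,\E|X_k|^4,\\
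\E|Y_{k+1}|^2&\le(1+8\varepsilon^2)\,\E|Y_k|^2+8\varepsilon^2\,\E|X_k|^4 .
\end{align*}
As $r\varepsilon^2=T$, both $\E|X_r|^4$ and $\E|Y_r|^2$ are at most $C(T)\varepsilon^4$. So, for $j\le T$, the second derivative of $F_r^j$ has $L^2$ norm at most $C(T)\varepsilon^2$, uniformly in $t$. At $t=0$, the function $F_r^j$ does not depend on $z_i$, and its first derivative is real-linear in $z_i$. By Taylor's formula, the frequencies $x$ with $|x_i|\ge2$ contribute at most $C(T)\varepsilon^4$ to the sum in \eqref{eq:affine}. Summing over $i$ proves the claim.

Fix $r$ so that the right side of \eqref{eq:affine} is at most $1/T$. Let $\Sigma\subset\mathbb Z^r$ be the finite union of the spectra of $F_r,\dots,F_r^T$. By induction, every $x\in\Sigma$ is nonzero and its last nonzero coordinate is positive. By thinning out a longer sequence, we can take $n_1,\dots,n_r$ as in the hypothesis with ratios $n_{i+1}/n_i$ as large as we please. Then $x\mapsto\sum_ix_in_i$ is positive and injective on $\Sigma$. Hence $f_T(z)=F_r(z^{n_1},\dots,z^{n_r})$ is a symbol with
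\[
f_T(0)=0,\qquad\norm{f_T}_2^2\ge1-T^{-1/2},\qquad\norm{Q(f_T^j)}_2^2\le1/T\quad(1\le j\le T).
\]
Letting $T\to\infty$, we conclude with Lemma~\ref{L:inner}.
\end{proof}

\subsection{Lacunary sets and shifted primes}

\begin{proof}[Proof of Corollary \ref{C:explicit}]
For small $\varepsilon$ we have $\{\beta<\varepsilon\}\subseteq\Lambda$, so (iii) holds by Theorem~\ref{T:sets}(a). In the lacunary case, $\sum_{N_k<N}N_k\lesssim N$. So (ii) is equivalent to $\beta_{N_k}^{-p/2}\lesssim N_k$.
\end{proof}

For Corollary~\ref{C:primes} we need the qualitative form of the theorem on linear equations in primes. It is stated in \cite[Section 1]{GT}, conditionally on two conjectures that were proved in \cite{GT2,GTZ}.

\begin{thmA}[Green--Tao--Ziegler]\label{T:GTZ}
Consider finitely many affine forms on $\mathbb Z^r$ with integer coefficients. Assume that their linear parts are pairwise non-proportional, and positive on a nonempty open convex cone $\mathcal K$. Assume also that for each prime there is a point of $\mathbb Z^r$ at which no form is divisible by it. Then there are infinitely many points of $\mathcal K\cap\mathbb Z^r$ at which all the forms are prime.
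\end{thmA}

Our use of it follows the construction of finite IP sets in the shifted primes; see \cite[Section 1]{GT} and \cite{BLZ}.

\begin{proof}[Proof of Corollary \ref{C:primes}]
Let $\Lambda=\{n\in\N:n-h\text{ is a prime}\}$. The weight is bounded, and it satisfies (ii) for every $p$, by Chebyshev's estimate. For $0<\varepsilon\le1$, the set $\{\beta<\varepsilon\}$ differs from $\Lambda$ by a finite set. By Theorem~\ref{T:main}, $\Sp(\beta)=\Sp(\one)$ if and only if $\Lambda$ is $p$-negligible.

If $h\ne\pm1$, some prime $q$ divides $h$, and $\Lambda$ contains at most one multiple of $q$. So $\Lambda$ is $p$-negligible, by Theorem~\ref{T:sets}(a).

If $h=\pm1$, consider the forms $\sum_ix_in_i-h$, where $x\in\{-1,0,1\}^r$ has its last nonzero coordinate equal to $1$. Their linear parts are pairwise non-proportional, and positive on the cone $\{n_1>0,\ n_{i+1}>3n_i\}$. At the origin they all equal $-h$, which no prime divides. By Theorem~\ref{T:GTZ}, $\Lambda$ satisfies the hypothesis of Theorem~\ref{T:sets}(b).
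\end{proof}

\section{Further results}\label{S:further}

In Theorem~\ref{T:CDS}(a), the answer does not depend on $p$. In general it does. Given $p_0\ge2$, put $\beta_{2^k}=2^{-2k/p_0}$, and $\beta_n=1$ for all other $n$. By Theorems~\ref{T:main} and~\ref{T:sets}, $\Sp(\beta)=\Sp(\one)$ exactly when $1\le p\le p_0$. The next example shows that (ii) is not necessary when $p<2$.

\begin{proposition}\label{P:small}
Let $N_k=2^{2^k}$ and $\beta_{N_k}=1/(kN_k)$ for $k\ge1$, and let $\beta_n=1$ for all other $n$. Then $\Sp(\beta)=\Sp(\one)$ exactly when $1\le p<2$.
\end{proposition}

\begin{proof}
For $p\ge2$, the equality fails by Corollary~\ref{C:explicit}. Let $p<2$. In the proof of Theorem~\ref{T:main}, the inclusion $\Sp(\beta)\subseteq\Sp(\one)$ only used (i) and (iii), so it holds here.

Let $\varphi\in\Sp(\one)$. By \cite[Section 3]{LLQRP08}, the $\mu_\varphi$-measure of a Carleson window of size $t$ is $O(t(\log(1/t))^{-2/p})$. Thus $N_R\,\mu_\varphi(R)\lesssim(l+1)^{-2/p}$ for the boxes of generation $l$. Since $L_p(\mu_\varphi)<\infty$, the union of these boxes has measure $O(2^{-l}(l+1)^{1-2/p})$. It follows that $\norm{\varphi^N}_2^2\lesssim N^{-1}(\log N)^{1-2/p}$, and
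\[
\sum_k\beta_{N_k}^{-1/2}\norm{\varphi^{N_k}}_2\lesssim\sum_k\sqrt k\,2^{k(1/2-1/p)}<\infty .
\]
By (S1), $C_\varphi D^{-1}-C_\varphi\in\cS^1$. Hence $\varphi\in\Sp(\beta)$.
\end{proof}

One might hope that the configurations in Theorem~\ref{T:sets}(b) are the only obstruction to negligibility. They are not.

\begin{proposition}\label{P:sumfree}
There is a set $\Lambda\subseteq\N$ that contains no solution of $x+y=w$ and is not $p$-negligible for any $p\in[1,\infty)$.
\end{proposition}

\begin{proof}
Let $v(z)=z(2z+1)/(2+z)$, and write $v(e^{it})=e^{i\vartheta(t)}$. Let $\nu_j$ be the probability measure on $\N$ with masses $|\widehat{v^j}(n)|^2$. It charges both $j$ and $j+1$. By Parseval's formula, it has mean $2j$ and standard deviation $j\norm{\vartheta'-2}_2>0$.

There are no random variables $X,Y$ such that $X$, $Y$ and $X+Y$ have laws $\nu_j$, $\nu_k$ and $\nu_l$, with $j,k,l\ge1$. Indeed, the means force $l=j+k$. The standard deviations then add up, which forces $jY=kX$. Since $X$ takes the value $j+1$ and $Y$ takes the value $k+1$, each of $j,k$ divides the other. So $X=Y$ and $X+Y$ is even, which is impossible.

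Fix $J$. By tightness, there is $\eta>0$ such that the laws of $X$, $Y$ and $X+Y$ cannot all lie within $\eta$ of $\{\nu_1,\dots,\nu_J\}$ in total variation. Consider the vectors in $\N^d$ whose coordinates have an empirical distribution within $\eta$ of this set. Looking at a uniformly chosen coordinate, we see that no such vector is the sum of two such vectors. By the law of large numbers, for large $d$ there is a finite set $A$ of these vectors with $\nu_j^{\otimes d}(A)>1-1/J$ for $1\le j\le J$. For a large integer $M=M_J$, put
\[
\Lambda_J=\Big\{\sum_{i=1}^dx_iM^i:x\in A\Big\},\qquad f_J(z)=\prod_{i=1}^dv(z^{M^i}).
\]
Then $\Lambda_J$ is a sum-free set of positive multiples of $M$, and $f_J$ is inner with $f_J(0)=0$. The curves $(z^M,\dots,z^{M^d})$ equidistribute in $\T^d$ as $M\to\infty$. So, for large $M$, we have $\norm{Q_{\Lambda_J}(f_J^j)}_2^2<1/J$ for $1\le j\le J$.

Choose each $M_J$ larger than twice every element of the earlier sets. Then $\Lambda=\bigcup_J\Lambda_J$ is still sum-free, and Lemma~\ref{L:inner} applies to it.
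\end{proof}

\section{Final remarks}\label{S:final}

For $p\ge2$, Theorem~\ref{T:main} leaves only a problem about sets of integers. The sufficient condition of Proposition~\ref{P:T} and the obstruction of Lemma~\ref{L:inner} are both independent of $p$, but we have not shown that they exhaust all cases. For $p<2$, the exact size condition is also unknown to us.

\begin{itemize}
\item[(\textbf{P1})] Is $p$-negligibility independent of $p$? Does every set that is not $p$-negligible satisfy the hypothesis of Lemma~\ref{L:inner}?
\item[(\textbf{P2})] In view of Proposition~\ref{P:small}, which condition replaces (ii) when $1\le p<2$?
\item[(\textbf{P3})] The perfect squares form a van der Corput set. Are they $2$-negligible?
\end{itemize}

\end{document}
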